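\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal L}
\newcommand{\Lb}{\mathcal L^{\mathrm{bip}}}
\newcommand{\Lt}{\mathcal L^{\mathrm{tree}}}
\newcommand{\Ll}{\mathcal L^{\mathrm{lin}}}
\newcommand{\Lc}{\mathcal L^{\mathrm{cat}}}
\newcommand{\DD}{\mathcal D}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\eps}{\varepsilon}

\title{Intervals, gaps and half-lines of limit points\\ for $B_{\alpha}$-spectral radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

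\begin{document}
\maketitle

\begin{abstract}
For $\alpha\in[0,1]\setminus\{1/2\}$, the matrix
$B_\alpha(G)=\alpha A(G)+(1-\alpha)L(G)$ of a graph $G$ is a positive
multiple of
\[
 aD(G)\pm A(G),\qquad a=\frac{1-\alpha}{|2\alpha-1|}.
\]
When $a=0$, the theorems of Hoffman and Shearer say that the limit points
of the spectral radii form a sequence increasing to a constant $\tau$,
followed by the half-line $[\tau,\infty)$, which is filled by
caterpillars. We study which parts of this description survive for the
other parameters.

For every $a$, the corresponding constant $\tau$ is exactly the point at
which intervals of limit points begin. For $a>\sqrt3-1/2$, however,
infinitely many gaps also accumulate at $\tau$. The limit points of
caterpillars, or of linear trees, contain a half-line if and only if
$a<2$. Those of arbitrary trees always do. For large $a$ we locate the
first point of the half-line, with an error of at most $3/a^2$ outside
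short transition ranges of $a$. It is asymptotic to $a^2$ for graphs and
for bipartite graphs, and to $a^3/4$ for trees. For the
$A_\beta$-matrix, the two thresholds above are $\beta=(13-4\sqrt3)/11$
and $\beta=2/3$. All the new intervals come from one criterion, based on
sums of thick Cantor sets, by which finitely many trees certify an open
interval of limit points.
\end{abstract}

\section{Introduction}

Write $A(G)$ for the adjacency matrix of a finite simple graph $G$,
$D(G)$ for its degree matrix, and $L(G)=D(G)-A(G)$. The matrices
\[
 B_\alpha(G)=\alpha A(G)+(1-\alpha)L(G),\qquad 0\le\alpha\le1,
\]
of Samanta, Deepshikha and Das \cite{SDD} include the Laplacian and, up
to scaling, Nikiforov's matrices $A_\beta=\beta D+(1-\beta)A$
\cite{Nikiforov}. The spectral radius of $B_\alpha$ is its largest
eigenvalue. Since $B_{1/2}=D/2$ has no limit points, we assume
$\alpha\ne1/2$ throughout, and we normalize by
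\begin{equation}\label{eq:H}
 H(G):=\frac{B_\alpha(G)}{|2\alpha-1|}=aD(G)\pm A(G),\qquad
 a:=\frac{1-\alpha}{|2\alpha-1|}.
\end{equation}
The minus sign occurs for $\alpha<1/2$, and then $a\ge1$. We denote the
largest eigenvalue of $H(G)$ by $\rho(G)$. For an infinite graph of
bounded degree, $\rho(G)$ is the top of the spectrum of $H(G)$ on
$\ell^2$.

\begin{definition}
A real number is a \emph{limit point} if it is the limit of a sequence
of pairwise distinct numbers $\rho(G_k)$, where the $G_k$ are finite
connected graphs. The set of limit points is $\LL$. We write $\Lb$,
$\Lt$, $\Ll$ and $\Lc$ when the $G_k$ are required to be bipartite
graphs, trees, linear trees and caterpillars, respectively.
\end{definition}

Here a tree is linear if its vertices of degree at least three lie on
one path. All five sets are closed. Multiplying by $|2\alpha-1|$ gives
the limit points of $B_\alpha$ itself.

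Let $T_*$ be the two-way infinite path with one pendant leaf. We call
\[
 \tau:=\rho(T_*)=\lim_{m\to\infty}\rho(T_{1,m,m})
\]
the \emph{Hoffman constant}. For the adjacency matrix,
$\tau=\sqrt{2+\sqrt5}$. Hoffman \cite{Hoffman} showed that the limit
points below this number form an increasing sequence, and Shearer
\cite{Shearer} filled $[\tau,\infty)$ using caterpillars. Hoffman's
theorem was carried over to the Laplacian by Guo \cite{Guo} and to every
$A_\beta$ by Wang, Wang and Brunetti \cite{WWB}; see also the survey
\cite{Survey}.

Shearer's theorem has been harder to extend. Oliveira and Trevisan
\cite{OT} proved that his greedy construction yields some half-line when
$a<1$, and the half-line $[\tau,\infty)$ when $a$ is small. Belardo,
Oliveira and Trevisan \cite{BOT} showed that the construction misses an
interval for the Laplacian, where $a=1$, and proposed linear trees as a
replacement. Recently Belardo, Huntington, Oliveira and Trevisan
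\cite[Theorem~1.2]{BHOT}, adapting an interpolation of Alon and Wei
\cite{AW}, proved that
\begin{equation}\label{eq:BHOT}
 [\,ad+2\sqrt{d-1},\ (a+1)d\,]\subseteq\Lb\qquad(d\ge3).
\end{equation}
This gives a half-line for every $a$, by means of graphs that may have
cycles. They ask where the half-line really starts, what can be realized
by trees or linear trees, and for which parameters it starts at $\tau$
\cite[(P1)--(P3)]{BHOT}.

Our first result says that the transition found by Hoffman and Shearer
takes place at $\tau$ for every parameter, but that a half-line need not
follow it. Intervals are always understood to have positive length.

\begin{theorem}[Intervals and gaps at the Hoffman constant]\label{thm:hoffman}
Let $\eps>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The set $\LL\cap[0,\tau)$ is countable, while
$\Lc\cap(\tau,\tau+\eps)$ contains an interval. More generally, if a tree
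$T$ of bounded degree properly contains a two-way infinite path, then
$\rho(T)$ lies in the closure of the interior of $\Lt$.
\item If $a>\sqrt3-\frac12$, that is,
$\frac{3-\sqrt3}{8}<\alpha<\frac{6+\sqrt3}{12}$, then $(\tau,\tau+\eps)$
also contains an interval disjoint from $\LL$.
\end{enumerate}
\end{theorem}

Thus, in the range (ii), infinitely many components of $\LL$ are
intervals. The second result gives the exact range in which Shearer's
class of trees fills a half-line, and shows that linear trees do not
enlarge this range.

\begin{theorem}[The caterpillar half-line]\label{thm:cat}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Lc$ contains a half-line;
\item $\Ll$ contains a half-line;
\item $a<2$, that is, $\alpha<1/3$ or $\alpha>3/5$.
\end{enumerate}
\end{theorem}

The Laplacian and the signless Laplacian lie well inside this range.
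Finally, let $\omega$ be the least number with
$[\omega,\infty)\subseteq\LL$, and define $\omega^{\mathrm{bip}}$ and
$\omega^{\mathrm{tree}}$ in the same way.

\begin{theorem}[The onset of the half-line]\label{thm:onset}
The set $\Lt$ contains a half-line for every $\alpha\ne1/2$. Moreover,
there is an absolute constant $a_0$ such that, for $a\ge a_0$,
$c=a+1/a$ and $\eps=3/a^2$,
\begin{gather*}
 a\lceil c\rceil+\frac1a\ \le\ \omega\ \le\ \omega^{\mathrm{bip}}
 \ \le\ a\lceil c+\eps\rceil+\frac1a+\eps,\\
 a\left\lceil\frac{c^2}4+1\right\rceil+\frac1a\ \le\ \omega^{\mathrm{tree}}
 \ \le\ a\left\lceil\frac{(c+\eps)^2}4+1\right\rceil+\frac1a+\eps.
\end{gather*}
\end{theorem}

In each line the bounds differ by $3/a^2$ whenever the two ceilings
agree. For comparison, \eqref{eq:BHOT} gives
$\omega\le a^2+2a^{3/2}+O(a)$ and no bound for trees. The lower bounds
are elementary. The content of the theorem is that they are almost
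attained.

Shearer's method grows a caterpillar in one direction. We grow two
halves independently, so that $\lambda$ is reached when a certain number
belongs to a sum $K+K$ of compact sets. Such sums are controlled by the
thickness arguments of Hall \cite{Hall} and Newhouse \cite{Newhouse}.
Section~\ref{sec:criterion} turns this idea into a finite criterion.
Sections~\ref{sec:hoffman}, \ref{sec:cat} and \ref{sec:onset} prove the
three theorems in order, and Section~\ref{sec:relations} restates them
for $A_\beta$ and the deformed Laplacian.

\section{An interval criterion on decorated paths}\label{sec:criterion}

\subsection{Elementary estimates}
We have
\begin{equation}\label{eq:form}
 x^TH(G)x=\sum_{uv\in E(G)}\bigl(ax_u^2+ax_v^2\pm2x_ux_v\bigr).
\end{equation}
With the plus sign it suffices to test nonnegative vectors, and with the
minus sign $a\ge1$. In either case all terms are nonnegative. Hence
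$\rho$ is monotone under taking subgraphs, and for an infinite graph it
is the supremum over the finite subgraphs. On a tree the two signs give
similar matrices, and we use the plus sign.

\begin{lemma}\label{lem:degree}
If $G$ has maximum degree $d\ge2$, then $\sqrt d\le\rho(G)\le(a+1)d$. If
$G$ is a tree, then $\rho(G)\le ad+2\sqrt{d-1}$. If $a\ge1$, then
$\rho(G)\ge ad+1/a$.
\end{lemma}
\begin{proof}
The upper bounds follow from $D\le dI$ and the usual bounds on $\|A\|$.
The star $K_{1,d}$ has radius $ad+u$, where $u>0$ and
$u\bigl(a(d-1)+u\bigr)=d$. Thus $ad+u\ge\sqrt d$, and $u\ge1/a$ if
$a\ge1$.
\end{proof}

\subsection{Eigenvalue location on a decorated path}
We eliminate vertices of $\lambda I-H$ from the leaves inward, as in
\cite{JT}. For $\lambda>2a+2$ define $\theta>1$, $\Theta$ and $\delta$ by
\[
 \lambda-2a=\theta+\theta^{-1},\qquad \Theta=\theta-\theta^{-1},\qquad
 \delta=a+\frac1{\lambda-a}.
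\]
A \emph{branch} is a finite rooted tree hanging by an edge from a parent
vertex. Its \emph{response} is
\begin{equation}\label{eq:response}
 x=\frac1{\lambda-a-\sum_i(a+x_i)},
\end{equation}
where the $x_i$ are the responses at the children of its root. We use
only branches for which all these denominators are positive. The
response of an infinite ray is $\theta^{-1}$. A \emph{decoration} is a
finite, possibly empty, collection of branches with a common parent, and
its \emph{potential} is $V=\sum_i(a+x_i)$. For instance, $k$ leaves have
potential $k\delta$.

A \emph{word} $\ww$ is a finite sequence of decorations, with potentials
$V_1,\dots,V_n$, say. Attaching them to consecutive vertices of a two-way
infinite path gives a tree $T(\ww)$. The \emph{loads} of $\ww$ are
\[
 P_1=V_1,\qquad P_{i+1}=V_{i+1}+\phi(P_i),\qquad\text{where}\quad
 \phi(P)=\frac1{\theta-P}-\frac1\theta .
\]
After the decorations and the two rays are eliminated, the remaining
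pivots are $\theta-P_1,\dots,\theta-P_{n-1}$ and $\Theta-P_n$. The map
$\phi$ is increasing on $(-\infty,\theta)$ and fixes $0$ and $\Theta$, so
a load in $[\Theta,\theta)$ is followed by a load that is at least
$\Theta$. Therefore
\[
 \rho(T(\ww))<\lambda\quad\Longleftrightarrow\quad
 P_i<\Theta\ \text{ for all }i.
\]
In this case we call $\ww$ \emph{admissible}. Its \emph{output} is
$\phi(P_n)\in[0,\Theta)$, and the empty word has output $0$. In
particular, $\tau$ is the unique solution $\lambda>2a+2$ of
$\delta=\Theta$. The following coordinate linearizes $\phi$:
\begin{equation}\label{eq:z}
 z(P):=\frac P{\Theta-P},\qquad z(\phi(P))=\theta^{-2}z(P).
\end{equation}

Placing a word with output $t$ in front of a nonempty admissible word
$\ww$ replaces $P_1$ by $V_1+t$. We call $t$ the \emph{input}. Let $M$ be
the tridiagonal matrix with off-diagonal entries $-1$ and pivots
$\theta-P_1,\dots,\theta-P_n$. The input subtracts $t$ from $M_{11}$.
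Hence the pivots stay positive exactly when $pt<1$, and the output
becomes
\begin{equation}\label{eq:F}
 F(t)=F(0)+\frac{g^2t}{1-pt},\qquad
 p=(M^{-1})_{11}>0,\quad g=(M^{-1})_{1n}>0.
\end{equation}

Finally, suppose that some decoration of $\ww$ is nonempty. Then
$\rho(T(\ww))\ge\tau$ lies above the essential spectrum $[2a-2,2a+2]$. It
is therefore an eigenvalue with a positive eigenvector, and it increases
strictly when the tree is enlarged.

\subsection{The criterion}

\begin{theorem}[Interval criterion]\label{thm:criterion}
Let $\lambda>2a+2$, and let $\DD$ be a finite family of decorations,
including the empty one, whose potentials are smaller than $\Theta$. Let
$\Delta$ be the length of the longest of the intervals into which these
potentials divide $[0,\Theta]$. Suppose that some admissible words over
$\DD$ have last loads $0<q_0<\dots<q_k$ with
\begin{equation}\label{eq:criterion}
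 z(q_{i+1})<\tfrac43z(q_i)\quad(0\le i<k),\qquad
 z(q_k)>\theta^2\max\{z(q_0),z(\Delta)\}.
\end{equation}
Then all numbers near $\lambda$ are limit points of finite subtrees of
the trees $T(\ww)$, where $\ww$ is a word over $\DD$.
\end{theorem}

\begin{proof}
The hypotheses persist under small changes of $\lambda$, and a set that
is dense in an open interval accumulates at each of its points. So it
suffices to approximate $\lambda$ by numbers $\rho(T(\ww))$. Let
$K\subseteq[0,\Theta]$ be the closure of the set of outputs of admissible
words over $\DD$.

\emph{Step 1: density.} Appending empty decorations shows that
$\phi^j(q_i)\in K$ for $j\ge1$. By \eqref{eq:criterion}, the intervals
$\theta^{-2j}[z(q_0),z(q_k))$ with $j\ge1$ cover $(0,z(\Delta)]$. Using
\eqref{eq:z} and the inequality $t'/t\le z(t')/z(t)$ for $t<t'$, we get
\begin{equation}\label{eq:dense}
 K\cap\bigl(t,\tfrac43t\bigr)\ne\varnothing\qquad(0<t\le\Delta).
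\end{equation}

\emph{Step 2: a sum.} Let $V$ be the largest potential and put
$c=\Theta-V\in(0,\Delta]$. We claim that $c\in K+K$. Suppose instead that
$K$ and $c-K$ are disjoint. Call a component of $\mathbb R\setminus K$
\emph{linked} if it meets $c-K$. By compactness there are finitely many
linked components. By \eqref{eq:dense}, each of them is either
$(-\infty,0)$ or a bounded interval with left endpoint in $(0,c)$. The
one containing $c$ is bounded.

Take a shortest linked component $(u_1,u_2)$ and a point $u\in c-K$ in
it. The points $c-u_2$ and $c-u_1$ of $c-K$ are separated by $c-u\in K$.
They therefore lie in distinct linked components $I=(i_1,i_2)$ and
$J=(j_1,j_2)$, with $i_2\le j_1$ and
\begin{equation}\label{eq:close}
 j_1-i_2<u_2-u_1\le\min\{|I|,|J|\}.
\end{equation}
If $I=(-\infty,0)$, this contradicts \eqref{eq:dense} at $t=j_1$. So $I$
is bounded.

The set $K\cap[i_2,j_1]$ is nonempty and open in $K$, so it contains the
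output of an admissible word. Repeatedly lower the first positive
potential of this word to the next smaller potential in $\DD$, and
discard leading empty decorations. The words remain admissible and their
outputs decrease to $0$. Let $F$ be the map \eqref{eq:F} of the last word
whose output is at least $i_2$. Then
\[
 i_2\le F(0)\le j_1,\qquad F(-\Delta)\le i_1.
\]
Moreover,
\begin{equation}\label{eq:avoid}
 F(t')\notin J\qquad\text{whenever }t'\in K\text{ and }pt'<1.
\end{equation}
By continuity it is enough to check this when $t'$ is an output. Then
either $F(t')\ge\Theta\ge j_2$, or the concatenated word is admissible
and $F(t')\in K$.

Define $t\in[0,1/p)$ by $F(t)=j_1$, and put $\ell=F(t)-F(0)\le j_1-i_2$.
Since $K$ accumulates at $0$, \eqref{eq:avoid} gives $t>0$. By
\eqref{eq:close},
\[
 \frac{g^2t}{1-pt}=\ell<|I|\le F(0)-F(-\Delta)=\frac{g^2\Delta}{1+p\Delta}.
\]
It follows that $t<\Delta$ and $pt<1/2$. Choose $t'\in K\cap(t,4t/3)$.
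Then $pt'<2/3$, so $F(t')\ge j_2$ by \eqref{eq:avoid}. Consequently
\[
 |J|\le F(t')-F(t)=\ell\,\frac{t'/t-1}{1-pt'}<\ell\le j_1-i_2,
\]
contrary to \eqref{eq:close}. This proves the claim.

\emph{Step 3: joining two halves.} By Step 2 there are admissible words
with outputs $e,e'$ for which $s=\Theta-V-e-e'$ is arbitrarily close to
$0$. Write down the first word, then a decoration of potential $V$, then
the second word in reverse order. Let $T$ be the resulting tree and $v$
the middle vertex. The operator $\lambda I-H(T)$ is positive definite off
$v$, and its Schur complement at $v$ is $s$.

If $s>0$, then $\rho(T)<\lambda$ and $1/s$ is a diagonal entry of
$(\lambda I-H(T))^{-1}$, so $\lambda-\rho(T)\le s$. If $s\le0$, then
$\rho(T)\ge\lambda$, and adding $|s|$ at $v$ makes the operator positive
semidefinite. In both cases $|\rho(T)-\lambda|\le|s|$.
\end{proof}

\section{Intervals and gaps at the Hoffman constant}\label{sec:hoffman}

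\subsection{Intervals below a periodic threshold}

\begin{proposition}\label{prop:intervals}
Let $\ww$ be a word containing a nonempty decoration, and let
$\lambda_1>\lambda_0:=\rho(T(\ww))$. Let $\DD$ consist of the decorations
of $\ww$ and the empty one. Then the hypotheses of
Theorem~\ref{thm:criterion} hold at some point of
$(\lambda_0,\lambda_1)$.
\end{proposition}

\begin{proof}
Write $0$ for the empty decoration. Let $\uu=\ww0^\ell$, and let
$f_\lambda$ be its map \eqref{eq:F}. Since the iterates of $\phi$ tend to
$0$ on $[0,\Theta)$, we can fix $\ell$ so large that $f_{\lambda_1}$ maps
a small interval $[0,t_0]$ into itself. All powers $\uu^n$ are then
admissible at $\lambda_1$. Hence the numbers $\rho(T(\uu^n))$ increase
strictly to some $\lambda_*\in(\lambda_0,\lambda_1]$.

We first work at $\lambda_*$ and write $f=f_{\lambda_*}$. The outputs
$t_n=f^n(0)$, $n\ge1$, increase to a fixed point $t_*$ below the pole of
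$f$. We have $t_*<\Theta$, because $\uu$ contains a positive potential.
Also $f'(t_*)\le1$. If $f'(t_*)<1$, then $f(t)<t$ for some $t$ slightly
above $t_*$. This inequality would persist for slightly smaller
$\lambda$ and make all $\uu^n$ admissible there, which is impossible. So
$t_*$ is a double fixed point of the M\"obius map $f$. In the coordinate
$1/(t_*-t)$, the map $f$ is a translation by some $h>0$, and
\[
 t_*-t_n=\frac1{nh+1/t_*}.
\]
The outputs $y_n=\phi(t_n)$ of the words $\uu^n0$ increase to
$y_*=\phi(t_*)<t_*$. For fixed $j$, we have $y_n-y_{n-j}\sim C_1j/n^2$,
where $C_1>0$ does not depend on $j$.

Now let $\vv_{n,m}=\uu^n0\,\uu^m$. This word is admissible at
$\lambda_*$, and its tree contains $T(\uu^m)$. For fixed $n$, the numbers
$\mu_m=\rho(T(\vv_{n,m}))\in(\lambda_0,\lambda_*)$ therefore tend to
$\lambda_*$. At $\lambda=\mu_m$ all loads of $\vv_{n,m}$ are at most
$\Theta$, by continuity, and the last one equals $\Theta$. The words
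$\vv_{n-j,m}$ with $1\le j<n$ are admissible there, by strict
monotonicity. Let $e_j$ be their outputs.

The M\"obius map $f_{\mu_m}^m$ commutes with $f_{\mu_m}$ and sends the
output of $\uu^n0$ to $\Theta$. It therefore sends the first three
points of one $f_{\mu_m}$-orbit to the first three points of the other.
As $m\to\infty$, both triples converge to triples of distinct points of
the projective line, since $y_n\ne t_*\ne\Theta$. Thus $f_{\mu_m}^m$
converges to the map $\Phi_n$ that is a translation in the coordinate
$1/(t_*-t)$ and sends $y_n$ to $\Theta$. In turn, $\Phi_n$ converges as
$n\to\infty$ to the translation sending $y_*$ to $\Theta$. Hence, for
fixed $j$,
\[
 \lim_{m\to\infty}z(e_j)=z\bigl(\Phi_n(y_{n-j})\bigr)
 \sim\frac{C_2n^2}{j}\qquad(n\to\infty),
\]
where $C_2>0$ does not depend on $j$.

Fix an integer $r>4\theta(\lambda_*)^2$. Each $e_j$ is the last load of
the admissible word $\vv_{n-j,m}0$, and $z(\Delta)$ is bounded for
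$\lambda$ near $\lambda_*$. Taking first $n$ and then $m$ large, the
loads $e_r<e_{r-1}<\dots<e_4$ satisfy \eqref{eq:criterion} at $\mu_m$.
\end{proof}

\subsection{The shape of a limiting graph}
An \emph{$n$-sparse} ray or two-way path is one to which pendant leaves
are attached at distinct vertices, any two at distance at least $n$.

\begin{lemma}\label{lem:shape}
Let $\lambda\in\LL$ and $n\ge1$. Suppose that $\rho>\lambda$ for every
graph obtained from the two-way infinite path by adding
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item two leaves at vertices whose distance is less than $n$, possibly
zero; or
\item a pendant path of length two; or
\item a vertex adjacent to two path vertices at distance one or two.
\end{enumerate}
Then $\lambda=\rho(G)$, where $G$ is either an $n$-sparse two-way path,
or a finite graph joined by one edge to the first vertex of an
$n$-sparse ray.
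\end{lemma}

\begin{proof}
Take finite connected graphs with distinct radii tending to $\lambda$.
Their orders tend to infinity, and their degrees are bounded by
Lemma~\ref{lem:degree}. In each of them, scale a top eigenvector so that
an entry of largest modulus equals $1$, and root the graph at that
entry. Along a subsequence, the rooted balls of every radius stabilize
and the eigenvectors converge. We obtain an infinite connected graph $G$
with $\rho(G)\le\lambda$, and a bounded function $\psi\ne0$ with
$H(G)\psi=\lambda\psi$.

Each graph in (a)--(c) has a finite subgraph with $\rho>\lambda$, and $G$
contains none of these subgraphs. Consider a geodesic of $G$ and a vertex
$v$ on it that is sufficiently far from its ends. A neighbor of $v$ off
the geodesic has no further neighbor off it, by (b), and none on it, by
(c). So it is a leaf, and these leaves are $n$-sparse by (a).

Since $G$ contains a geodesic ray, some bridge of $G$ cuts off an
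$n$-sparse ray. If the other side of the bridge is infinite, it contains
a geodesic ray starting at the bridge. The two rays then form a two-way
geodesic, and $G$ is an $n$-sparse two-way path. Thus $G$ has the stated
shape.

In particular, a bounded number of edges leave each ball about the root.
Let $\psi_r$ be the restriction of $\psi$ to the ball of radius $r$. Then
$\psi_r^T(\lambda I-H(G))\psi_r$ is, up to sign, the sum of
$\psi(u)\psi(v)$ over these edges. This sum is bounded, and it tends to
$0$ if $\psi\in\ell^2$. If $\psi\notin\ell^2$, then
$\|\psi_r\|\to\infty$. Either way the Rayleigh quotients tend to
$\lambda$, so $\rho(G)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoffman}\textup{(i)}]
If $\lambda\in\LL$ and $\lambda<\tau$, then Lemma~\ref{lem:shape} applies
with $n=1$, since the graphs in (a)--(c) contain $T_*$. The graph $G$
cannot contain arbitrarily large finite parts of $T_*$. So it is the
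two-way path or a finite graph with a bare ray attached, and there are
only countably many such graphs.

Applying Proposition~\ref{prop:intervals} to the word consisting of one
leaf gives intervals in $\Lc\cap(\tau,\tau+\eps)$. For a general tree $T$
as in the statement, $\rho(T)$ is the supremum of $\rho(T(\ww))$ over its
subtrees $T(\ww)$ with a nonempty decoration. By the proposition, each of
these numbers lies in the closure of the interior of $\Lt$.
\end{proof}

\subsection{The gaps}

\begin{proof}[Proof of Theorem~\ref{thm:hoffman}\textup{(ii)}]
At $\theta=2$ we have $\Theta=3/2$ and $\delta=a+1/(a+5/2)$. So
$\delta>\Theta$ there exactly when $a>\sqrt3-1/2$. In other words, the
hypothesis says that $\theta(\tau)>2$.

Since $a>1$, each term of \eqref{eq:form} is positive definite. The top
eigenvector of $T_*$ has no zero entry. Hence the graphs in (b) and (c)
of Lemma~\ref{lem:shape}, and the path with two leaves at one vertex, all
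have $\rho>\tau$. We may assume that $\tau+\eps$ is smaller than these
four radii.

For $\lambda>\tau$ put $\kappa=z(\delta)$, and consider the open set
\[
 O_n=\Bigl\{\lambda\in(\tau,\tau+\eps):\
 \theta^{n-1}<\kappa<\tfrac12(\theta^n-1)\Bigr\}.
\]
Fix $\gamma$ with $1/\theta(\tau)<\gamma<1/2$. The function
$\kappa\theta^{-n}$ tends to infinity as $\lambda\downarrow\tau$, and for
large $n$ it is below $\gamma$ at $\tau+\eps$. It therefore takes the
value $\gamma$, and so $O_n\ne\varnothing$ for large $n$. Fix such an
$n$, a point $\lambda'\in O_n$, and an open interval $O\subseteq O_n$
with $\inf O>\lambda'$. We show that $\LL\cap O$ has empty interior. This
suffices because $\LL$ is closed.

Let $\lambda\in O_n$, and suppose that a path vertex with one leaf
receives an input $t$ with $z(t)=\zeta$. Its load $\delta+t$ is below
$\Theta$ exactly when $\kappa\zeta<1$, and then
\begin{equation}\label{eq:leaf}
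 z(\delta+t)=\frac{\kappa+(2\kappa+1)\zeta}{1-\kappa\zeta}.
\end{equation}
For two leaves at distance $k$, where $1\le k<n$, the second has
$\kappa\zeta=\kappa^2\theta^{-2k}>1$. Thus the graphs in (a) have
$\rho>\lambda$, and Lemma~\ref{lem:shape} applies on $O_n$.

On the other hand, $2\kappa<\theta^n-1$ implies that \eqref{eq:leaf} maps
$[0,\theta^{-n}]$ into $[\kappa,\theta^n]$. By \eqref{eq:z}, a next leaf
at distance at least $n$ again has $\zeta\le\theta^{-n}$. So all
$n$-sparse words are admissible throughout $O_n$. In particular, every
$n$-sparse two-way path has $\rho\le\lambda'$.

Let $\Sigma\subseteq\{0,1\}^{\mathbb N_0}$ be the compact, totally
disconnected space of $n$-sparse rays. Let $x_\sigma(\lambda)$ be the
response of $\sigma\in\Sigma$, that is, its resolvent entry at the first
vertex. The Neumann series shows that $x_\sigma(\lambda)$ is positive,
continuous on $\Sigma\times O$, and strictly decreasing in $\lambda$. If
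the first leaf of $\sigma$ is at position $k$, then the preceding
paragraph and continuity give
\[
 z\bigl(x_\sigma-\theta^{-1}\bigr)\in\theta^{-2(k+1)}[\kappa,\theta^n].
\]
The bare ray gives the value $0$. These intervals are pairwise disjoint,
since $\theta^n/\kappa<\theta$. Thus $x_\sigma$ determines $k$, and with
it the response of the rest of the ray. By induction,
$\sigma\mapsto x_\sigma(\lambda)$ is injective.

Now let $\lambda\in\LL\cap O$. Since $\lambda>\lambda'$, the graph $G$ of
Lemma~\ref{lem:shape} consists of a finite rooted graph $E$ joined at its
root to some $\sigma\in\Sigma$. Let $H_E$ be the principal submatrix of
$H(G)$ on $E$, and let $\mu_E\le\lambda$ be its largest eigenvalue. Above
$\mu_E$, the root entry $x_E$ of the resolvent of $H_E$ is positive and
decreasing. Taking the Schur complement onto $E$, we find that either
$\lambda=\mu_E$ or
\begin{equation}\label{eq:match}
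 x_E(\lambda)\,x_\sigma(\lambda)=1.
\end{equation}

Let $S_E$ be the set of $\lambda\in O$ such that $\lambda=\mu_E$, or
$\lambda>\mu_E$ and \eqref{eq:match} holds for some $\sigma$. It is
closed in $O$. Suppose that it contains an interval. On this interval
\eqref{eq:match} determines $\sigma$ as a function of $\lambda$. The
function has a closed graph and a compact target, so it is continuous,
and hence constant. This is impossible, since the left side of
\eqref{eq:match} is strictly decreasing. Thus $\LL\cap O$ is covered by
countably many nowhere dense sets $S_E$, and Baire's theorem completes
the proof.
\end{proof}

\section{The caterpillar half-line}\label{sec:cat}

\subsection{Tridiagonal matrices over an arithmetic progression}
As $\lambda\to\infty$, one more leaf changes a potential by $\delta\to a$.
This leads to the following problem. Fix $E\in\mathbb R$, and let
$\mathcal M$ be the set of positive definite tridiagonal matrices with
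off-diagonal entries $-1$ and diagonal entries in $E+a\mathbb Z$. For
$M\in\mathcal M$ of order $n$, put
\[
 x(M)=(M^{-1})_{nn},\qquad p(M)=(M^{-1})_{11},\qquad g(M)=(M^{-1})_{1n}.
\]
We include the empty matrix, with $x=p=0$ and $g=1$. As in \eqref{eq:F},
if $t=x(M')$ and $p(M)t<1$, then $M'$ followed by $M$ belongs to
$\mathcal M$, and its value of $x$ is $x(M)+g(M)^2t/(1-p(M)t)$.

The proof below chooses a matrix with nearly maximal $g$ and repeats it.
This device is modeled on the arguments that bound matrix entries in
discrete groups containing a translation, such as Shimizu's lemma
\cite{Shimizu}.

\begin{proposition}\label{prop:density}
If $0<a<2$, then the numbers $x(M)$, $M\in\mathcal M$, are dense in
$(0,\infty)$.
\end{proposition}

\begin{proof}
Let $X$ be the closure of $\{x(M):M\in\mathcal M\}+a\mathbb Z$. Appending
one diagonal entry shows that $1/s$ is a limit of numbers $x(M)$ for
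every positive $s\in E-X$. So it suffices to prove that $X=\mathbb R$.
Suppose not. By periodicity, the components of $\mathbb R\setminus X$
have a maximal length $\gamma>0$.

We claim that, for $M\in\mathcal M$ with data $x,p,g$, the interval
$[x,x+g]$ does not meet the open upper half of any component $(y_1,y_2)$
of length $\gamma$. Suppose it does. Since $x\in X$, we have $x\le y_1$
and $g>\frac12(y_1+y_2)-x$, whence $g^2>(y_1-x)(y_2-x)$. For each
positive $s\in E-p-X$, concatenation with $t=1/(s+p)$ and continuity give
$x+g^2/s\in X$. Therefore $E-p-X$ misses the interval
\[
 \left(\frac{g^2}{y_2-x},\ \frac{g^2}{y_1-x}\right),
 \qquad\text{of length}\quad
 \frac{\gamma g^2}{(y_1-x)(y_2-x)}>\gamma,
\]
where the length is infinite if $x=y_1$. This contradicts the choice of
$\gamma$ and proves the claim.

In particular $g^*:=\sup_Mg(M)\le a$, while the empty matrix gives
$g^*\ge1$. Let $0<\eps<\min\{1,2-a\}$, and choose $M$, with data $x,p,g$,
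such that $g\ge\max\{1,(1-\eps)g^*\}$. Since $a/g<2$, there is
$E'\in E+a\mathbb Z$ with
\[
 m:=\frac{E'-x-p}{g}\in(0,2).
\]
Let $M_j$ consist of $j+1$ copies of $M$ separated by $j$ single diagonal
entries $E'$. Eliminating the copies of $M$ leaves $g$ times the
$j\times j$ tridiagonal matrix with diagonal $m$ and off-diagonal $-1$.
The determinants $u_j$ of the latter matrices satisfy
\[
 u_{-1}=0,\qquad u_0=1,\qquad u_{j+1}=mu_j-u_{j-1},\qquad
 u_j^2-u_{j-1}u_{j+1}=1.
\]
Since $0<m<2$, there is a least $N$ with $u_{N+1}\le0$, and $N\ge1$. For
$0\le j\le N$ we have $M_j\in\mathcal M$ and
\[
 x_j:=x(M_j)=x+g\frac{u_{j-1}}{u_j},\qquad g_j:=g(M_j)=\frac g{u_j}.
\]
From $g_j\le g^*$ we obtain $u_j\ge1-\eps$. Hence, for $j<N$,
\[
 x_{j+1}-x_j=\frac{g_j}{u_{j+1}}\le g_j+\frac{\eps a}{1-\eps}.
\]
Moreover, $u_{N+1}\le0$ gives $u_N\le1$ and
$u_{N-1}/u_N\ge m=u_1\ge1-\eps$. It follows that
\[
 x_N+g_N\ge x+(2-\eps)g>x+a.
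\]
Thus the intervals $[x_j,x_j+g_j]$ cover $[x,x+a]$, apart from holes of
length at most $\eps a/(1-\eps)$. Since $x\in X$, the interval $[x,x+a]$
contains a component of length $\gamma$. By the claim, its upper half
lies in a hole. This is impossible for small $\eps$.
\end{proof}

\subsection{The sharp range}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Clearly (i) implies (ii). To see that (ii) implies (iii), let $a\ge2$ and
$d\ge3$. A linear tree of maximum degree at most $d$ is contained in the
tree $W_d$ obtained by attaching $d-2$ rays to every vertex of a two-way
path. At $\lambda=ad+2+1/a$ we have $\theta>a(d-2)$. Eliminating the rays
thus leaves the constant diagonal $2+1/a-(d-2)/\theta>2$. Hence
\[
 \rho(W_d)<ad+2+\frac1a\le a(d+1)+\frac1a.
\]
By Lemma~\ref{lem:degree}, no linear tree has its radius strictly between
the two outer numbers. As $d$ is arbitrary, (ii) fails.

Now assume (iii). The case $a=0$ is Shearer's theorem, so let $0<a<2$.
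Let $\DD$ consist of the decorations with $k$ leaves, where
$0\le k\delta<\Theta$. For large $\lambda$ we have $\Delta=\delta<2$. We
claim that, for all large $\lambda$, every subinterval of $[0,3]$ of
length $1/100$ contains the output of an admissible word.

Otherwise there are exceptional intervals along a sequence
$\lambda\to\infty$. Choose integers $k\to\infty$ with
$\lambda-2a-k\delta\in[0,\delta)$. Along a subsequence these numbers
converge to some $E$, and the exceptional intervals converge to an
interval $I$. By Proposition~\ref{prop:density}, some $M\in\mathcal M$,
with diagonal entries $E+j_ia$, has $x(M)$ in the interior of $I$.
Consider the word whose $i$th decoration has $k-j_i$ leaves. Its pivots
$\theta-P_i$ converge to the positive pivots of $M$, whereas
$\theta-\Theta\to0$. So the word is eventually admissible, and its output
tends to $x(M)$. This contradiction proves the claim.

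Appending one more decoration adds a multiple of $\delta$ to an output.
Hence every subinterval of $[0,\Theta)$ of length $1/100$ contains the
last load of an admissible word. Choose such loads $q_0<\dots<q_r$ in
$[1/4,\Theta-1/4]$, with consecutive differences at most $1/50$,
$q_0\le1/3$ and $q_r\ge\Theta-1/3$. On this interval $(\log z)'\le8$, so
$z(q_{i+1})/z(q_i)\le e^{4/25}<4/3$. Finally, as $\lambda\to\infty$,
\[
 z(q_r)\ge3\Theta-1\sim3\theta,\qquad
 \theta^2\max\{z(q_0),z(\Delta)\}\le\theta^2z(2)\sim2\theta.
\]
Theorem~\ref{thm:criterion} now shows that every large $\lambda$ belongs
to $\Lc$.
\end{proof}

\section{Degree bands and the onset of the half-line}\label{sec:onset}

For $d\ge3$, let $\Lambda_d$ be the radius of the infinite starlike tree
with $d$ rays. It is the solution of $\lambda=ad+d/\theta$, or
equivalently of $\Theta=(d-2)(a+\theta^{-1})$. In particular
$\theta>a(d-2)$ there, so for $a>0$
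\begin{equation}\label{eq:Lambda}
 \Lambda_d<ad+\frac1a+\frac2{a(d-2)}.
\end{equation}
For $a\ge1$, Lemma~\ref{lem:degree} places the radii of trees of maximum
degree $d$ in $[ad+1/a,\ ad+2\sqrt{d-1}]$. We fill almost all of this
band.

\begin{theorem}[Filling a degree band]\label{thm:band}
There is an absolute constant $d_0$ such that, for $d\ge d_0$ and
$1\le a\le d$, every point of $[\Lambda_d,\ ad+2\sqrt{d-1}]$ is a limit
point of trees of maximum degree at most $d$.
\end{theorem}

\subsection{Tuning a single decoration}
Fix $1\le a\le d$ and $\Lambda_d\le\lambda<ad+2\sqrt{d-1}$. Asymptotic
notation refers to $d\to\infty$ and is uniform in $a$ and $\lambda$. In
every branch used below, each vertex has at most $d-1$ children.

A leaf has response $x_0=1/(\lambda-a)\le1/(a(d-1))$. We call $x-x_0$ the
\emph{gain} of a branch with response $x$. If the root has $k$ children
of total gain $y$, then the denominator in \eqref{eq:response} is
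$\lambda-a-k\delta-y$. Let $y_k$ be the gain when the $k$ children are
leaves, and put
\[
 m=\lambda-a-(d-1)\delta,\qquad Y=\Theta-(d-2)\delta=m+x_0-2\theta^{-1}.
\]
A decoration with $d-2$ branches of total gain $y$ has potential
$\Theta-(Y-y)$. Our aim is to prescribe $Y-y$ very accurately.

The increasing map $x\mapsto1/(\lambda-2a-x)$ fixes $\theta^{-1}$ and
sends $x_0<\theta^{-1}$ to $x_0+y_1$. So $x_0+y_1<\theta^{-1}$. Together
with the bounds on $\lambda$, this gives
\begin{equation}\label{eq:Y}
 0<(d-2)y_1\le Y<m<2\sqrt d.
\end{equation}
Let $N=(\lambda-a)/\delta=d-1+m/\delta$. Then $d-1<N\sim d$ and
\begin{equation}\label{eq:yk}
 y_k=\frac{x_0k}{N-k}\quad(0\le k\le d-1),\qquad
 y_{d-2}\sim\frac1{a+m},\qquad y_{d-1}\sim\frac1m.
\end{equation}

\begin{lemma}[Coarse tuning]\label{lem:coarse}
Every number in $[0,m]$ is a sum of at most $(0.9+o(1))d$ gains and a
remainder in $[0,y_1)$.
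\end{lemma}

\begin{proof}
We subtract gains greedily. By \eqref{eq:yk}, $y_{k+1}\le4y_k$ for
$1\le k\le d-3$, and $y_{d-2}/y_1=O(d^2)$. So $O(\log d)$ steps reduce a
remainder below $y_{d-2}$ to one below $y_1$. It remains to get below
$y_{d-2}$. If $m\le0.9d\,y_{d-2}$, copies of $y_{d-2}$ suffice. Otherwise
we distinguish three cases.

\emph{Case $m<3/2$.} Here $m(a+m)\ge(0.9-o(1))d$. Since $a\le d$, this
gives $m\ge0.8$ and $a\ge d/2$. Take a root with $d-2$ children, of which
$j$ have gain $y_{d-1}$ and the rest are leaves. As $j$ runs from $0$ to
$d-2$, the denominator $m+\delta-jy_{d-1}$ decreases in bounded steps
from at least $(0.9-o(1))d/m$ to at most
\[
 d-d/m+o(d)\le(0.5+o(1))d/m.
\]
Since $x_0=O(d^{-2})$, some $j$ gives a gain $\xi\sim m/(0.8d)$. We use at
most $(0.8+o(1))d$ copies of $\xi$, followed by $O(1)$ copies of
$y_{d-2}$.

\emph{Case $3/2\le m\le\sqrt d/4$.} We use at most
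$m/y_{d-1}\le(1/16+o(1))d$ copies of $y_{d-1}$, followed by at most
$y_{d-1}/y_{d-2}\le(2/3+o(1))d$ copies of $y_{d-2}$.

\emph{Case $m>\sqrt d/4$.} Put $\mu=\lambda-ad$. A root with $d-1$
children of response $x$ has denominator $\mu-(d-1)x$, and
\[
 x\bigl(\mu-(d-1)x\bigr)\le\frac{\mu^2}{4(d-1)}<1.
\]
If we iterate this construction from a leaf, the responses therefore grow
geometrically while the denominators are positive. So some branch has
response $x\le16/\sqrt d$ and $\mu-(d-1)x<\sqrt d/16$. Start from a root
with $d-1$ leaves, and replace the leaves one at a time by this branch.
The denominator decreases from $m$ to below $\sqrt d/16$ in steps $o(1)$,
so we obtain a gain $\xi\sim16/\sqrt d$. We use at most $(1/8+o(1))d$
copies of $\xi$, then $O(1)$ copies of $y_{d-1}$, and then $O(\sqrt d)$
copies of $y_{d-2}$.
\end{proof}

\begin{lemma}[Fine tuning]\label{lem:fine}
For large $d$ and every $s\in[0,y_1]$, there is a decoration with $d-2$
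branches whose potential is $\Theta-s+O(d^{-5}y_1)$.
\end{lemma}

\begin{proof}
For $3\le i\le18$ put $r=\lceil i/3\rceil$. Let $\eta_i$ be the $r$th
forward difference of $k\mapsto y_k$ at $0$, with $3r-i$ steps equal to
$\lfloor d^{1/3}\rfloor$ and the other steps equal to $1$. By
\eqref{eq:yk} and the mean value theorem,
\[
 \eta_3=y_1,\qquad \eta_i\sim r!\,x_0d^{-i/3}.
\]
Write $\eta_i=S_i^+-S_i^-$, where each of $S_i^\pm$ is a sum of $2^{r-1}$
gains $y_k$ with $k=O(d^{1/3})$.

For each $i$ with $4\le i\le18$, reserve
$\lceil\eta_{i-1}/\eta_i\rceil=O(d^{1/3})$ groups of branches with gain
$S_i^-$. In all, we reserve $O(d^{1/3})$ branches, of total gain
$Y_0=O(d^{2/3}y_1)$. Changing one group from $S_i^-$ to $S_i^+$ adds
$\eta_i$. Making such changes greedily, we can add any amount in
$[0,y_1]$ with an error below $\eta_{18}=O(d^{-5}y_1)$.

By \eqref{eq:Y}, $Y-s-Y_0\in[0,m]$ for large $d$. Apply
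Lemma~\ref{lem:coarse} to this number, and absorb the remainder with the
reserved groups. This uses fewer than $d-2$ branches. We complete the
decoration with leaves, whose gain is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $k$ be least with $(5/4)^k\ge2\theta^2$. Since $\theta=O(d^2)$,
Lemma~\ref{lem:fine} gives decorations with potentials $V_0,\dots,V_k$
such that, uniformly in $j$,
\[
 \Theta-V_j\sim(4/5)^jy_1,\qquad\text{and hence}\qquad
 z(V_j)\sim(5/4)^j\,\Theta/y_1.
\]
Let $\DD$ consist of these decorations and the empty one, so that
$\Delta=V_0$. For large $d$, the loads $q_j=V_j$ of the one-letter words
satisfy \eqref{eq:criterion}. Thus $\lambda$ is a limit point of the
required kind. The right endpoint follows because sets of limit points
are closed.
\end{proof}

\subsection{The overlap argument}

\begin{proof}[Proof of Theorem~\ref{thm:onset}]
For $a<1$, the half-line in $\Lt$ comes from Theorem~\ref{thm:cat}. For
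$a\ge1$, \eqref{eq:Lambda} shows that the intervals of
Theorem~\ref{thm:band} overlap for all large $d$.

Now let $a\ge a_0:=\max\{d_0,6\}$. For $d\ge a$, \eqref{eq:Lambda} gives
$\Lambda_d<ad+1/a+\eps$. By Theorem~\ref{thm:band} and \eqref{eq:BHOT},
\[
 \bigl[ad+\tfrac1a+\eps,\ ad+2\sqrt{d-1}\bigr]\subseteq\Lt,\qquad
 \bigl[ad+\tfrac1a+\eps,\ ad+d\bigr]\subseteq\Lb.
\]
The corresponding intervals for $d+1$ start at $ad+c+\eps$. So
consecutive intervals overlap once $2\sqrt{d-1}\ge c+\eps$ in the first
family, and once $d\ge c+\eps$ in the second. Each condition implies
$d\ge a$, and the upper bounds follow.

For the lower bounds, take $d=\lceil c\rceil$ for graphs and
$d=\lceil c^2/4+1\rceil$ for trees. By Lemma~\ref{lem:degree}, members of
the class with maximum degree below $d$ have radius at most
$(a+1)(d-1)$ and $a(d-1)+2\sqrt{d-2}$, respectively. In each case this
number is smaller than $a(d-1)+c=ad+1/a$. All other members have radius
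at least $ad+1/a$. So an open interval ending at $ad+1/a$ contains no
limit point.
\end{proof}

\section{Relations with \texorpdfstring{$A_\beta$}{A-beta} and the deformed Laplacian}
\label{sec:relations}

For $0\le\beta<1$ we have $A_\beta=(1-\beta)(aD+A)$ with
$a=\beta/(1-\beta)$. Following \cite{WWB}, write
$\Psi(\beta)=(1-\beta)\tau$. Our theorems then read as follows.

\begin{corollary}[$A_\beta$-limit points]
Let $0\le\beta<1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The infimum of the interior of the set of $A_\beta$-limit points is
$\Psi(\beta)$.
\item If $\beta>(13-4\sqrt3)/11=0.5519\ldots$, then infinitely many gaps
of this set accumulate at $\Psi(\beta)$ from above.
\item Trees fill a half-line for every $\beta$. Caterpillars, and
likewise linear trees, fill a half-line if and only if $\beta<2/3$.
\item As $\beta\to1$, the first point of the half-line is asymptotic to
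$(1-\beta)^{-1}$ for graphs and to $\frac14(1-\beta)^{-2}$ for trees.
\end{enumerate}
\end{corollary}

The deformed Laplacian $I-sA+s^2(D-I)$ was studied from this point of
view in \cite{OST}. For $s\ne0$ and a tree $T$ with at least one edge,
its spectral radius is $1-s^2+|s|\rho(T)$, where $a=|s|$
\cite[Proposition~5.1]{BHOT}. Hence trees fill a half-line of
deformed-Laplacian limit points for every $s\ne0$, and caterpillars do so
exactly when $0<|s|<2$.

\section{Concluding remarks and open directions}

Intervals of limit points begin at the Hoffman constant for every
parameter, and trees always fill a half-line. For $a>\sqrt3-1/2$,
infinitely many gaps lie between these two places, and for $a\ge2$ the
half-line cannot be filled by linear trees. These results do not give a
full description of $\LL$. In particular, we have not settled the
following questions.

\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=2.8em]
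\item Is the constant in Theorem~\ref{thm:hoffman}(ii) optimal? That is,
does $\LL$ contain a right neighborhood of $\tau$ whenever
$a<\sqrt3-1/2$?
\item The proof of Theorem~\ref{thm:cat} uses compactness and gives no
explicit starting point. How fast does the first point of the
caterpillar half-line grow as $a\uparrow2$?
\item For $a>\sqrt3-1/2$, what is the Hausdorff dimension of the boundary
of $\LL$?
\end{enumerate}

\end{document}
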